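\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\SL}{SL}

\allowdisplaybreaks[2]

\begin{document}

\title{Sharp regularity for averages of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

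\begin{abstract}
Chernikov and Towsner proved a regularity lemma for the measures of intersections of events indexed by $d$-tuples, such as $\nu(P_{x,y}\cap Q_{x,z}\cap R_{y,z})$. It allows exceptional parts of measure $\eta$, oscillation $\eps$ on each remaining cell, and a relative error $F(b)$, where $b$ is the number of parts. For $d\geq 2$ we establish a dichotomy. If $F$ decays at least polynomially, the optimal number of parts is $G_d(\Theta(1/\eps\eta))$, where $G_d$ is the $d$-th level of an Ackermann hierarchy built from $F$. For all other $F$, the exceptional parts can be omitted altogether; with relative error $\eps$ and large vertex sets, $\exp(\eps^{-2+o(1)})$ parts are necessary and sufficient. We also show that these functions satisfy perfect $d$-stable regularity, and that this property is preserved by arbitrary averages.
\end{abstract}

\maketitle

\section{Introduction}

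Take events $\{P_x\}_{x\in X}$ and $\{Q_y\}_{y\in Y}$ in a probability space $(\Omega,\nu)$, indexed by finite sets, and let
\[f(x,y):=\nu(P_x\cap Q_y).\]
This function is stable in the sense of model theory \cite{Hru12}. The stable regularity lemma \cite{MS14}, in its real-valued form \cite{CCP24}, therefore divides $X$ and $Y$ into boundedly many parts so that $f$ is close to a constant on most of each rectangle. Conant and Terry recently gave explicit bounds for stable binary functions \cite{CoT26}.

Chernikov and Towsner \cite{CT25} considered events indexed by overlapping tuples. Fix $1\leq d<k$ and finite sets $X_1,\ldots,X_k$. For each $e\in\binom{[k]}{d}$ take events $P^e_{x_e}$ indexed by $x_e\in X_e:=\prod_{i\in e}X_i$, and put
\begin{equation}\label{eq:average}
f(x):=\nu\Big(\bigcap_{e}P^e_{x_e}\Big).
\end{equation}
We call such a function an \emph{average}. Their main result \cite[Theorem 2.1]{CT25} says:
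\begin{quote}
given $\eps,\eta>0$ and $F:\N\to(0,1]$, each $X_e$ can be divided into an exceptional part of measure at most $\eta$ and at most $b$ other parts, with $b$ bounded independently of $f$, so that on every cylinder intersection of non-exceptional parts $f$ stays in an interval of length less than $\eps$, apart from an $F(b)$ fraction of the points.
\end{quote}
Their proof uses regularity for $(d+1)$-uniform hypergraphs, and no bound on $b$ is stated. We determine how large $b$ has to be and when the exceptional parts are needed.

Let $G_0(b)=\max\{b^2,\lceil 1/F(b)\rceil\}$, and let $G_{j+1}(t)$ be the result of applying $G_j$ to the number $2$, $t$ times. Our first result (Theorem \ref{thm:bounds}) is:
\begin{quote}
if $d\geq2$ and $F(b)\leq b^{-\alpha}$ for some $\alpha>0$, then the optimal bound on $b$ lies between $G_d(c/\eps\eta)$ and $G_d(C/\eps\eta)$.
\end{quote}
The upper bound holds for all $F$. For example, for $\nu(P_{x,y}\cap Q_{x,z}\cap R_{y,z})$ with $\eta=\eps$ and $F(b)=1/(2b)$, the answer is a tower of height $\Theta(\eps^{-2})$. For $F(b)=2^{-b}$ it is of wowzer type. Bounds of these kinds are known to be necessary for quasirandom partitions of arbitrary graphs \cite{Gow97,FL17}, for strong graph regularity \cite{CF12,KS13} and for hypergraph regularity \cite{MS19}. Savings are possible in tame classes, for instance under bounded $\mathrm{VC}_2$-dimension \cite{GSW25}. Our lower bound shows that averages, tame as they are, still climb one level of the Ackermann hierarchy with each increase of $d$.

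For binary functions and constant $F$ the exceptional parts can be absorbed into the others. It is suggested in the introduction of \cite{CT25} that this does not extend to higher arity. We show that it does, and find the exact range (Theorem \ref{thm:noexc}):
\begin{quote}
for $d\geq 2$, the exceptional parts can be omitted for every $\eps>0$ if and only if $F$ does not decay polynomially.
\end{quote}
For $F\equiv\eps$ and large $X_i$, the optimal number of parts is between $\exp(c\eps^{-2})$ and $\exp(C\eps^{-2}\log^4(1/\eps))$.

The motivation in \cite{CT25} is the search for a higher arity form of stability, following Terry and Wolf \cite{TW21}. The conclusion quoted above is called \emph{strong $d$-stable regularity} there. It is implied by a property of ultraproducts, \emph{perfect $d$-stable regularity}, which is in general strictly stronger \cite[Proposition 3.2]{CT25}; see also \cite{CT24}. Only the strong form is proved for averages in \cite{CT25}. We prove the perfect form, and we do not need the averaged objects to be cylinder intersections: the convex hull of any family with perfect $d$-stable regularity has it too (Theorem \ref{thm:perfect}). This parallels the preservation of stability under randomization \cite{BK09} and of finite $\mathrm{VC}_k$-dimension under integration \cite[Theorem 10.7]{CT20}.

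Our upper bound is an induction on the size of the overlaps between the sets $e$. Each step is an energy increment in the style of \cite{FK99,Tao06}. To pass from an approximation in measure to a statement about every cell, we borrow two ideas from complexity theory and cryptography. One is the computation of functions by products in a group \cite{Bar89,BC92}. The other is Kilian's randomization of such products \cite{Kil88}; see also \cite{FKN94}. It needs shared randomness only between consecutive factors, and for $d\geq2$ a common vertex can supply it. The lower bound uses polynomial phases of degree $d$ to select among many scales, together with correlation estimates from \cite{BNS92,VW08}.

Two quantitative gaps remain. For $d=1$ our bounds are $G_1(c/\eps\eta)$ and $G_1((\eps\eta)^{-C})$. For $F\equiv\eps$ there is the logarithmic factor above, and that upper bound is proved only for large vertex sets.

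\section{The number of parts for averages of hypergraphs}\label{sec:bounds}

Fix $1\leq d<k$, and let $E=\binom{[k]}{d}$, $K=|E|$ and $X=X_{[k]}$. We write $\mu$ for the uniform measure on any $X_e$, and identify a subset of $X_e$ with its preimage in $X$. A \emph{cylinder intersection} is a set $\bigcap_{e\in E}D_e$ with $D_e\subseteq X_e$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $k$ and may change from line to line.

\begin{definition}
A set $D\subseteq X$ is \emph{$(\eps,\delta)$-homogeneous} for $f$ if it is empty, or if there is an interval $I$ of length less than $\eps$ such that $f(x)\notin I$ for fewer than $\delta|D|$ points $x\in D$.

An \emph{$(\eps,\eta,F)$-partition of size $b$} for $f$ consists of partitions $X_e=\bigsqcup_{0\leq j\leq b_e}S_{e,j}$ for $e\in E$, with $b=\max_e b_e$ and $\mu(S_{e,0})\leq\eta$, such that every \emph{cell} $\bigcap_e S_{e,j_e}$ with all $j_e>0$ is $(\eps,F(b))$-homogeneous.

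Let $N(\eps,\eta,F)$ be the least $N\leq\infty$ such that every average has such a partition of size at most $N$.
\end{definition}

Decreasing $F$ strengthens the requirement, so we always assume that $F$ is non-increasing and $F\leq1/2$. We say that $F$ \emph{decays polynomially} if, for some $\alpha>0$, $F(b)\leq b^{-\alpha}$ for all $b$. It is equivalent to ask this for all large $b$. Writing $H^{\circ t}$ for the $t$-th iterate of $H$, put
\[G(b)=G_0(b):=\max\{b^2,\lceil 1/F(b)\rceil\},\qquad G_{j+1}(t):=G_j^{\circ t}(2).\]
Non-integer values of $t$ are rounded down. These functions are non-decreasing, and
\begin{equation}\label{eq:G}
G_{j+1}(n)\geq G_j(n)\geq n^2,\qquad G_1(n)\geq 2^{2^n},\qquad G_j^{\circ t}(n)\leq G_{j+1}(t+n).
\end{equation}

\begin{theorem}\label{thm:bounds}
Let $\eps,\eta\in(0,1/2]$.
\begin{enumerate}
\item If $d\geq2$, then $N(\eps,\eta,F)\leq G_d(C/\eps\eta)$. If $d=1$, then $N(\eps,\eta,F)\leq G_1((\eps\eta)^{-C})$.
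\item Suppose that $F(b)\leq b^{-\alpha}$ for all $b$, where $\alpha>0$. There is $c=c(k,\alpha)>0$ such that $N(\eps,\eta,F)\geq G_d(c/\eps\eta)$ whenever $\eps,\eta\leq c$.
\end{enumerate}
\end{theorem}

\subsection{Approximation by functions of small rank}

A function on $X$ has \emph{rank at most $m$} if it is a linear combination of $m$ indicators of cylinder intersections. Rank is subadditive and submultiplicative. A set is \emph{$\eta$-thin} if it has the form $\bigcup_{e\in E}S_e$ with $S_e\subseteq X_e$ and $\sum_e\mu(S_e)\leq\eta$.

Let $\cH$ be a non-empty family of subsets of $[k]$ of size at most $d$. A \emph{signed average} over $\cH$ is a convex combination of products $\prod_{e\in\cH}g_e(x_e)$ with $g_e:X_e\to[-1,1]$. It has \emph{depth $j$} if $|e\cap e'|<j$ for all distinct $e,e'\in\cH$. Every average is a signed average of depth $d$.

\begin{prop}\label{prop:approx}
Let $1\leq j\leq d$, let $n\geq2$ and $r\leq n$ be integers, and let $\eps,\eta\in[1/n,1]$. Let $f_1,\ldots,f_r$ be signed averages of depth $j$, possibly over different families. Then there are $m\geq1$, functions $h_1,\ldots,h_r$ of rank at most $m$, and an $\eta$-thin set $U$ such that
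\[\mu\{x\notin U:|f_i(x)-h_i(x)|>\eps\text{ for some }i\}\leq G(2^{nm})^{-n}.\]
Here $2^m\leq G_1(n^C)$ if $j=1$, and $m\leq G_{j-1}^{\circ (Cr/\eps\eta)}(n)$ if $j\geq2$. In particular, $m\leq G_j^{\circ C}(n)$.
\end{prop}

\begin{proof}
The last assertion follows from the preceding bounds and \eqref{eq:G}. Write $f_i(x)=\E_\omega\prod_{e\in\cH_i}g_{i,e}(x_e,\omega)$, using one finite probability space $\Omega$ without null points.

For each $i$ and $e\in\cH_i$ we will construct an increasing sequence of algebras on $X_e\times\Omega$, indexed by $t\geq 0$. Let $g^t_{i,e}$ be the conditional expectation of $g_{i,e}$ at stage $t$. The \emph{energy} $\sum_{i,e}\|g^t_{i,e}\|_2^2$ is non-decreasing and at most $2^kr$. So, given $\gamma>0$, it grows by at most $\gamma\eta/2$ at some stage $t\leq 2^{k+1}r/\gamma\eta$. For this $t$ put $v_{i,e}=g^t_{i,e}$ and $u_{i,e}=g^{t+1}_{i,e}$. By Pythagoras' theorem and Markov's inequality, there is an $\eta/2$-thin set $U_0$ such that
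\begin{equation}\label{eq:energy}
\E_\omega\big(u_{i,e}(x_e,\omega)-v_{i,e}(x_e,\omega)\big)^2\leq\gamma\quad\text{for all }i,e\text{ and all }x\notin U_0.
\end{equation}

\medskip
\noindent 1) \emph{Assume $j=1$.} Rounding the factors independently at random, we can write any signed average $f$ as a convex combination of products with $\pm1$-valued factors. The mean $\hat f$ of $s$ independent samples from this combination has rank at most $Cs$. By Hoeffding's inequality, for each $x$,
\begin{equation}\label{eq:sample}
\Pr\big(|f(x)-\hat f(x)|>\eps/8\big)\leq 2e^{-cs\eps^2}.
\end{equation}

At stage $t$ we have, for each $i$ and $e\in\cH_i$, a partition of $X_e$ into at most $M_t$ classes, where $M_0=2$. The algebra is generated by this partition and the coordinate $\omega$. The members of $\cH_i$ are disjoint, so $f_i^t:=\E_\omega\prod_e g^t_{i,e}$ is the mean of $f_i$ on the product of classes containing $x$. There are at most $M_t^k$ such products. Apply \eqref{eq:sample} to $f_i^t$, with factors that depend only on the classes, and take a union bound. This gives $h_i^t$ of rank at most $m_t:=\lceil Cn^2\log M_t\rceil$ with $|f_i^t-h_i^t|\leq\eps/4$ everywhere.

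To define the next stage, let $\theta=G(2^{nm_t})^{-n}/(16n^2)$. By \eqref{eq:sample} with $s=O(n^2\log(1/\theta))$, choose $\hat f_i$ within $\eps/8$ of $f_i$ outside a set of measure $\theta$. Refine the partitions by the values of the sampled factors, and put $M_{t+1}=2^sM_t$.

The function $w=\max\{|f_i-\hat f_i|-\eps/8,0\}$ has mean at most $2\theta$. Let $\bar w$ be its mean on each of the new products of classes. Since $\hat f_i$ is constant on these, $|f_i-f_i^{t+1}|\leq\eps/4+w+\bar w$. Hence
\[\mu\{|f_i-f_i^{t+1}|>\eps/2\}\leq16\theta/\eps\leq G(2^{nm_t})^{-n}/n.\]

Now take $\gamma=(\eps/2^{k+2})^2$ and the corresponding stage $t\leq Cn^4$. By \eqref{eq:energy}, $|f_i^{t+1}-f_i^t|\leq\eps/4$ outside $U_0$. So $h_i=h_i^t$, $m=m_t$ and $U=U_0$ give the required approximation. Finally, since $G(y)\geq y^2$,
\[M_{t+1}\leq G\big(M_t^{n^C}\big)^{n^C}\leq G^{\circ C'n}(M_t),\]
and therefore $2^m\leq G_1(n^{C''})$.

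\medskip
\noindent 2) \emph{Assume $j\geq2$, and that the proposition holds for $j-1$.} At stage $t$ we have maps $\alpha_e:X_e\to[M_t]$ for $|e|\leq d$, and $\beta_s:X_s\times\Omega\to[M_t]$ for $|s|<j$. We start with constant maps and $M_0=n$. The algebra on $X_e\times\Omega$ is generated by $\alpha_e$ and the $\beta_s$ with $s\subseteq e$. Put
\begin{gather*}
A=2^kM_t^{2^k},\qquad n'=4nA^2,\qquad m_t=A^2\,G_{j-1}^{\circ C}(n'),\\
\theta=G(2^{nm_t})^{-n}/(2^{k+3}n^2),
\end{gather*}
where $C$ is the constant in the inductive hypothesis.

A \emph{test function} on $X_e\times\Omega$ is a product $a(x_e)\prod_{s\subseteq e,\,|s|<j}a_s(x_s,\omega)$ of $[-1,1]$-valued factors. Suppose that some $g_{i,e}$, minus its conditional expectation, has inner product greater than $\theta$ with a test function. By multilinearity we may take the factors $\pm1$-valued. Adjoining them to the maps $\alpha_e,\beta_s$ at most doubles the ranges and raises the energy by more than $\theta^2$. We repeat this as long as possible, and call the result stage $t+1$. Thus we may take $M_{t+1}=M_t2^{\lceil 2^kn/\theta^2\rceil}$. By \eqref{eq:G}, both $m_t$ and $M_{t+1}$ are at most $G_{j-1}^{\circ C}(M_t)$.

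Take $\gamma=\eps/4^{k+1}$ and the corresponding stage $t\leq Cr/\eps\eta$. We work with one $f_i$ and drop the index $i$. First,
\begin{equation}\label{eq:counting}
\Big\|f-\E_\omega\prod_e u_e\Big\|_1\leq2^k\theta.
\end{equation}
To see this, replace the $g_e$ by the $u_e$ one at a time, and integrate each difference against its sign. Once $x_{[k]\setminus e}$ is fixed, that sign depends only on $x_e$. The factor indexed by $e'\neq e$ depends only on $(x_{e\cap e'},\omega)$, and $|e\cap e'|<j$. So $g_e-u_e$ is integrated against a test function, which proves \eqref{eq:counting}.

Next let $w_e=u_e-(1-1/|\cH|)v_e$, so that $|w_e|\leq2$. The first-order Taylor polynomial of $\prod_eu_e$ at $(v_e)_e$ is $\sum_ew_e\prod_{e'\neq e}v_{e'}$, and the remainder is at most $2^k\sum_e(u_e-v_e)^2$. By \eqref{eq:energy}, outside $U_0$ the function $\E_\omega\prod_eu_e$ is within $\eps/4$ of
\begin{equation}\label{eq:expansion}
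\sum_e\E_\omega\, w_e\prod_{e'\neq e}v_{e'}=2\sum_{e,\tau}c_{e,\tau}f_{e,\tau}.
\end{equation}
Here $\tau=(\tau_s)_s$ ranges over the values of the stage $t$ maps $(\beta_s)_s$. The coefficient $c_{e,\tau}(x)\in[-1,1]$ is the product $\prod_{e'\neq e}v_{e'}$ with $\tau$ substituted for these maps (and with $v_{e'}=0$ on empty atoms), and
\[f_{e,\tau}(x)=\E_\omega\,\tfrac12w_e(x_e,\omega)\prod_s\one[\beta_s(x_s,\omega)=\tau_s].\]
The sum has at most $A$ terms. Each $c_{e,\tau}$ depends only on the maps $\alpha_{e'}$, so it has rank at most $A$. Each $f_{e,\tau}$ is a signed average over
\[\{e\}\cup\{s:|s|=j-1,\ s\not\subseteq e\},\]
because every indicator can be absorbed into the factor of a member of this family. Thus $f_{e,\tau}$ has depth $j-1$.

Apply the inductive hypothesis to all the $f_{e,\tau}$, for all $i$ together, with $n'$ in place of $n$ and both accuracies equal to $1/n'$. We get approximations of some rank $m'$ and a $1/n'$-thin set $U_1$. Substitute these approximations into \eqref{eq:expansion}. The resulting functions $h_i$ have rank at most $m:=A^2m'\leq m_t$, and where the approximations are valid the substitution changes the value by at most $2A/n'\leq\eps/2$.

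Let $U=U_0\cup U_1$. By \eqref{eq:counting} and Markov's inequality, the set in the proposition has measure at most
\[2^{k+2}n^2\theta+G(2^{n'm'})^{-n'}\leq G(2^{nm})^{-n}.\]
The bound on $m$ follows from the bounds on $t$, $M_{t+1}$ and $m_t$.
\end{proof}

\subsection{Making every cell homogeneous}

An approximation in measure says nothing about very small cells. For $d\geq2$ we construct a different partition, whose cells behave like random subsets of a few large sets.

Let $\cR$ be a non-zero finite commutative ring. For distinct $i,j\in[3]$, let $\T_{ij}(a)\in\SL_3(\cR)$ be the elementary matrix with entry $a$ in position $(i,j)$. A function $\phi:X\to\cR$ has \emph{cost at most $L$} if, for all $i\neq j$, there is an identity
\[\T_{ij}(\phi(x))=\prod_{t=1}^{L}\T_{i_tj_t}(\psi_t(x_{e_t}))\qquad(x\in X)\]
with $e_t\in E$ and $\psi_t:X_{e_t}\to\cR$. A function of a single $x_e$ has cost $1$. As in \cite{BC92}, the identities $\T_{ij}(a+b)=\T_{ij}(a)\T_{ij}(b)$ and $\T_{ij}(ab)=[\T_{il}(a),\T_{lj}(b)]$, for $\{i,j,l\}=[3]$, give
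\[\cost(\phi\pm\psi)\leq\cost(\phi)+\cost(\psi),\qquad\cost(\phi\psi)\leq2\cost(\phi)+2\cost(\psi).\]
Multiplying along a balanced binary tree, a product of $l$ functions of cost at most $L$ has cost at most $4l^2L$. In particular, the indicator of a cylinder intersection has cost at most $C$.

\begin{lemma}\label{lem:clean}
Let $d\geq2$, let $f:X\to[0,1]$ be any function, and let $\delta\in(0,1/2]$. Let $S_{e,0}\subseteq X_e$ and $Y=X\setminus\bigcup_eS_{e,0}$. Let $\chi:X\to\cR$, and let $D_*\subseteq Y$ have measure $\rho>0$. Suppose that:
\begin{enumerate}
\item[(a)] $\chi$ and $\one_{D_*}$ have cost at most $L$, where $L\geq1$;
\item[(b)] $D_*$ is $(\eps,\delta/10)$-homogeneous;
\item[(c)] there are intervals $I_a$, $a\in\cR$, of length less than $\eps$ such that
\[\mu\{x\in Y:f(x)\notin I_{\chi(x)}\}\leq\delta^2\rho/(100|\cR|).\]
\end{enumerate}
Let $Q\geq1$ and $B=|\cR|^{CLQ^d}$. Assume that each $X_i$ has either at most $Q$ or at least $(B/\delta\rho)^6$ elements. Then each $X_e\setminus S_{e,0}$ can be divided into at most $B$ parts so that all cells are $(\eps,\delta)$-homogeneous.
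\end{lemma}

\begin{proof}
Let $\Lambda=\{i:|X_i|>Q\}$. If $\Lambda$ is empty, use singletons. Otherwise fix $l\in\Lambda$, and put $\lambda=\delta\rho/(20|\cR|)$. The bound in (c) is then $\delta\lambda/5$.

\begin{claim}\label{cl:classes}
There are $v:X\to\cR$ of cost at most $7L$ and intervals $I'_a$ of length less than $\eps$ with the following property. If $Y_a=\{x\in Y:v(x)=a\}$ and $Z=\{x\in Y:f(x)\notin I'_{v(x)}\}$, then for every $a\in\cR$
\[\mu(Y_a)\geq\lambda\qquad\text{and}\qquad\mu(Z\cap Y_a)\leq\delta\mu(Y_a)/5.\]
\end{claim}
\begin{proof}
Call $a$ \emph{light} if $\mu\{x\in Y\setminus D_*:\chi(x)=a\}<\lambda$. If no value is light, take $v=\chi$ and $I'_a=I_a$. Suppose that there are $r\geq1$ light values. Let $I_*$ witness (b), and let $Z_*=\{x\in D_*:f(x)\notin I_*\}$.

Choose a uniformly random map $\psi$ from $X_l$ to the light values. For $A\subseteq X$ and light $a$, the measure of $A\cap\{\psi(x_l)=a\}$ has mean $\mu(A)/r$ and variance at most $1/|X_l|$. By Chebyshev's inequality, we can fix $\psi$ so that this measure is within $\delta\rho/(100r)$ of its mean for all light $a$ and both $A=D_*$ and $A=Z_*$.

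Let $v=\chi+\one_{D_*}\cdot(\psi(x_l)-\chi)$. Put $I'_a=I_*$ for light $a$, and $I'_a=I_a$ otherwise. If $a$ is not light, the assertion follows from (c). If $a$ is light, then $\mu(Y_a)\geq0.99\rho/r$, while $\mu(Z\cap Y_a)\leq0.11\delta\rho/r+\lambda\leq0.16\delta\rho/r$.
\end{proof}

Write $\T_{13}(v(x))$ as a product of at most $7L$ elementary matrices, as in the definition of cost. If a factor involves $\psi(x_e)$ with $e\cap\Lambda=\emptyset$, expand
\[\psi(x_e)=\sum_{y\in X_e}\psi(y)\prod_{i\in e}\one[x_i=y_i].\]
Since $d\geq2$, we can regard $\one[x_i=y_i]$ as a function of $x_{e'}$ for some $e'\supseteq\{i,l\}$. This replaces the factor by at most $CQ^d$ factors whose index sets meet $\Lambda$. Any two elements of $\Lambda$ lie in a common member of $E$, so by inserting identity matrices we can also make consecutive index sets meet inside $\Lambda$. With $\Gamma=\SL_3(\cR)$, we obtain
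\[\T_{13}(v(x))=\gamma_1(x_{e_1})\cdots\gamma_{L'}(x_{e_{L'}}),\qquad i_t\in e_t\cap e_{t+1}\cap\Lambda\quad(t<L'),\]
where $|\Gamma|^{L'}\leq B$ if the constant in the definition of $B$ is large enough.

For $1\leq t<L'$ choose independent uniformly random maps $\pi_t:X_{i_t}\to\Gamma$, and let $\pi_0=\pi_{L'}=1$. Then
\[\tilde\gamma_t:=\pi_{t-1}(x_{i_{t-1}})^{-1}\,\gamma_t(x_{e_t})\,\pi_t(x_{i_t})\]
is a function of $x_{e_t}$. Partition $X_e\setminus S_{e,0}$ by the values of the $\tilde\gamma_t$ with $e_t=e$. There are at most $B$ parts. The cells are the sets $Y\cap D_\tau$ for $\tau\in\Gamma^{L'}$, where $D_\tau=\{x:(\tilde\gamma_t)_t=\tau\}$. Such a cell is empty unless $\tau_1\cdots\tau_{L'}=\T_{13}(a)$ for some $a$, and then it is contained in $Y_a$.

For fixed $x$, the tuple $(\tilde\gamma_t)_t$ is uniformly distributed over the tuples with product $\T_{13}(v(x))$. The tuples belonging to $x$ and $x'$ are independent if $x_i\neq x'_i$ for all $i\in\Lambda$. So, for $A\subseteq Y$ and $\tau,a$ as above, $\mu(A\cap D_\tau)$ has mean $q\mu(A\cap Y_a)$, where $q=|\Gamma|^{1-L'}\geq1/B$. Its variance is at most $k(\delta\rho/B)^6$.

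Put $\theta=\delta\lambda/10$. For a large enough constant in $B$ we have $2B\cdot k(\delta\rho/B)^6<(q\theta)^2$. By Chebyshev's inequality, we can then fix the $\pi_t$ so that $\mu(A\cap D_\tau)$ is within $q\theta$ of its mean for all $\tau$ and both $A=Y$ and $A=Z$. Claim \ref{cl:classes} gives
\[\mu(Y\cap D_\tau)\geq0.9\,q\mu(Y_a),\qquad\mu(Z\cap D_\tau)\leq0.3\,\delta q\mu(Y_a).\]
Thus every cell is $(\eps,\delta)$-homogeneous.
\end{proof}

The assumption on the sizes of the $X_i$ can be arranged by the pigeonhole principle. If $\Xi(Q)>Q$ for all $Q\geq 2$, then
\begin{equation}\label{eq:gap}
\text{for some }Q\in\{\Xi^{\circ t}(2):0\leq t\leq k\}\text{, no }|X_i|\text{ lies in }(Q,\Xi(Q)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(1)]
Let $f$ be an average. Fix $Q\geq2$ and let $n=\lceil C_1Q^d/\eps\eta\rceil$, where $C_1$ is a large constant. Apply Proposition \ref{prop:approx} to $f$ with $\eps/3$ and $\eta/2$. We get a function $h=\sum_{t\leq m}a_t\one_{D_t}$, with $D_t=\bigcap_eD_{t,e}$, and a thin set $U=\bigcup_eS_{e,0}$. Put $\delta=1/G(2^{nm})$. Then
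\[\delta\leq\min\{2^{-2nm},F(2^{nm})\},\qquad\mu\{x\notin U:|f-h|>\eps/3\}\leq\delta^n.\]
Let $\cR=\F_2^m$, $\chi_e=(\one_{D_{t,e}})_{t\leq m}$ and $\chi=\prod_e\chi_e$. The function $\chi$ has cost at most $C$ and determines $h$.

Suppose $d=1$, and take $Q=2$. Partition $X_e\setminus S_{e,0}$ by the value of $\chi_e$, and move the classes of measure less than $\eta2^{-m-1}$ into $S_{e,0}$. Each remaining cell is a product of measure at least $\delta^k$ on which $h$ is constant. So it is $(\eps,\delta)$-homogeneous. The size of the partition is at most $2^m\leq G_1((\eps\eta)^{-C})$.

Suppose $d\geq2$. Let $D_*$ be a largest subset of $X\setminus U$ on which all the $\chi_e$ are constant. It is a cylinder intersection of measure $\rho\geq2^{-Km-1}\geq\delta$. Since $\delta^n\leq\delta^5\leq\delta^2\rho/(100|\cR|)$, conditions (a)--(c) of Lemma \ref{lem:clean} hold with $L\leq C$. For large $C_1$ we have $B\leq2^{nm}$, so $\delta\leq F(B)$. Moreover, the bound on $m$ and \eqref{eq:G} give
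\[(B/\delta\rho)^6\leq\delta^{-18}\leq\Xi(Q):=G_{d-1}^{\circ(C/\eps\eta)}(Q).\]
Choose $Q$ by \eqref{eq:gap}. The lemma gives an $(\eps,\eta,F)$-partition of size at most $\Xi^{\circ(k+1)}(2)\leq G_d(C'/\eps\eta)$.
\end{proof}

\subsection{The Ackermann hierarchy is necessary}\label{sec:lower}

For lower bounds it suffices to construct signed averages $g$ over $E$, at the price of a constant factor in $\eps$. Indeed, $2^{-K}(1+\prod_eg_e)$ is the mean of $\prod_e(1+s_eg_e)/2$ over all sign vectors $(s_e)$ with product $1$. A product of $[0,1]$-valued factors is the measure of an intersection of coordinate slabs in $[0,1]^E$. So $2^{-K}(1+g)$ is an average.

We first treat a single scale. Write $|\sigma|$ for the Hamming weight of $\sigma\in\F_2^n$, and put $\gamma_0=4^{-k-1}$.

\begin{lemma}\label{lem:scale}
For each $\gamma\in(0,\gamma_0]$ there is $\kappa>0$ with the following property. Let $X_i=\F_2^n$ for all $i$, and let $\sigma=x_1+\dots+x_k$. For every cylinder intersection $D$ and every interval $J$ of length at most $\kappa n$,
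\[\mu(D)\leq e^{-\gamma_0n}+2e^{\gamma n}\mu\big(D\cap\{|\sigma|\notin J\}\big).\]
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$. Since $d<k$, applying Cauchy--Schwarz $k$ times, as in \cite{BNS92}, bounds $|\E\,\one_D\zeta^{|\sigma|}|$ by the Gowers $U^k$ norm of $\zeta^{|\sigma|}$. This norm is multiplicative over coordinates (cf.\ \cite{VW08}). On a single coordinate, the $k$-fold multiplicative derivative is $1$ unless all $k$ directions are non-zero, in which case its mean is $\operatorname{Re}\zeta=-1/2$. Hence
\begin{equation}\label{eq:disc}
\big|\E\,\one_D\zeta^{|\sigma|}\big|\leq\big(1-\tfrac32\cdot2^{-k}\big)^{n/2^k}\leq e^{-4\gamma_0n}.
\end{equation}

Choose $\kappa\leq1/2$ with $(6e/\kappa)^\kappa\leq e^\gamma$, and let $w=\lfloor\kappa n\rfloor$. The integers in $J\cap[0,n]$ lie in $[s_0,s_0+w]$ for some integer $0\leq s_0\leq n$. The polynomial
\[p(s)=\zeta^{-s_0}\sum_{j\leq w}\binom{s-s_0}{j}(\zeta^{-1}-1)^j\]
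equals $\zeta^{-s}$ at the integers in this range. We have $\binom{s-s_0}{j}=\sum_i\binom si\binom{-s_0}{j-i}$ and $\big|\binom{-s_0}{j-i}\big|\leq\binom{2n}{j-i}$. Also, $\binom{|\sigma|}{i}$ is the sum of the indicators $\one_T$ of the events ``$\sigma$ is $1$ throughout $T$'', over all $T\subseteq[n]$ of size $i$. Therefore
\[p(|\sigma|)=\sum_{|T|\leq w}a_T\one_T,\qquad\sum_T|a_T|\leq\sum_{j\leq w}2^j\binom{3n}{j}\leq(6e/\kappa)^{\kappa n}\leq e^{\gamma n}.\]
Fixing the coordinates in $T$ of all the $x_i$ and applying \eqref{eq:disc} to the others gives $|\E\,\one_D\one_T\zeta^{|\sigma|}|\leq e^{-2\gamma_0n}$. So the function $\psi=\zeta^{|\sigma|}p(|\sigma|)$ satisfies $|\E\,\one_D\psi|\leq e^{-\gamma_0n}$. It also satisfies $|1-\psi|\leq2e^{\gamma n}$, and $\psi=1$ when $|\sigma|\in J$. The lemma follows from $\mu(D)=\E\,\one_D\psi+\E\,\one_D(1-\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(2)]
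In this proof constants may depend on $\alpha$. We may assume $\alpha\leq1$, and then $F(b)\leq G(b)^{-\alpha/2}$. Put $A=2K/\gamma_0$ and $\gamma=\alpha/(16A)$, and take $\kappa$ from Lemma \ref{lem:scale}. Let $b_*$ be a sufficiently large constant.

Say that $n$ \emph{defeats} $b$ if
\[16b^K\leq e^{\gamma_0n}\qquad\text{and}\qquad F(b)\leq e^{-2\gamma n}/32.\]
For $b\geq b_*$, the integer $n(b)=\lceil A\log G(b)\rceil$ defeats every $b'\in[b,G(b)]$. Indeed, $e^{\gamma_0n(b)}\geq G(b)^{2K}$ and $e^{2\gamma n(b)}\leq G(b)^{\alpha/4}$.

For $b\geq b_*$ define
\[m(b)=\lfloor\gamma\log b/(2d)\rfloor,\qquad\Phi_1=G,\qquad\Phi_{j+1}(b)=\Phi_j^{\circ m(b)}(b).\]
Since $m(b)\geq1$, we have $\Phi_j(b)\geq b^2$.

\begin{claim}\label{cl:growth}
For $1\leq j\leq d$ and $b\geq b_*$, we have $\Phi_j^{\circ3}(b)\geq G_{j-1}(b)$.
\end{claim}
\begin{proof}
This is clear for $j=1$. Next, $\Phi_{j+1}(b)\geq b^{2^{m(b)}}\geq\exp(b^c)$. So $b'=\Phi_{j+1}^{\circ2}(b)$ satisfies $m(b')\geq3b$. By induction, $\Phi_{j+1}(b')\geq\Phi_j^{\circ3b}(b')\geq G_{j-1}^{\circ b}(2)=G_j(b)$.
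\end{proof}

\begin{claim}\label{cl:blocks}
For $1\leq j\leq d$ and $b\geq b_*$ there is a function $\phi_{j,b}$ on some finite cube $\F_2^V$ with the following properties.
\begin{enumerate}
\item It is a convex combination of functions $(-1)^P$, where the $P$ are polynomials of degree at most $j$.
\item For every integer $b'\in[b,\Phi_j(b))$ there are $n\geq\log b$ defeating $b'$, disjoint sets $T,T'\subseteq V$ with $|T|=n$ and $|T'|\leq(j-1)\gamma n/(2d)$, and $a\in\F_2^{T'}$, such that $\phi_{j,b}(\sigma)=1-2|\sigma_T|/n$ whenever $\sigma_{T'}=a$.
\end{enumerate}
\end{claim}
\begin{proof}
For $j=1$, take the mean of $(-1)^{\sigma_t}$ over $n(b)$ coordinates. To pass from $j$ to $j+1$, let $\phi_t=\phi_{j,b_t}$ with $b_t=\Phi_j^{\circ(t-1)}(b)$, for $1\leq t\leq m(b)$, on disjoint sets of coordinates. Add new coordinates $z_1,\ldots,z_{m(b)}$ and put
\[\phi_{j+1,b}=\prod_{t:\,z_t=1}\phi_t.\]
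If $\phi_t=\E(-1)^{P_t}$ with independent random polynomials $P_t$, then $\phi_{j+1,b}=\E(-1)^{\sum_tz_tP_t}$. This proves (1). For (2), choose $t$ with $b_t\leq b'<\Phi_j(b_t)$ and take the data for $\phi_t$. Add the new coordinates to $T'$, with $z_t=1$ and the others $0$. This increases $|T'|$ by $m(b)\leq\gamma n/(2d)$.
\end{proof}

Let $L=\lfloor\kappa/\eps\rfloor$ and $R=\lfloor1/(8K\eta)\rfloor$; both are positive when $\eps,\eta$ are small. For $u\in[R]$ and $l\in[L]$ put
\[b_{u,l}=\Phi_d^{\circ((u-1)L+l-1)}(b_*),\qquad\phi_{u,l}=\phi_{d,b_{u,l}}.\]
Place these functions on disjoint sets of coordinates, with union $V$. Let $p_u=\frac14\max\{2^{-u},1/R\}$, so that $\sum_up_u\leq1/2$ and $p_u\geq2K\eta$. Choose $q$ and a map $\psi:\mathbb{Z}/q\to\{0,\ldots,R\}$ that takes each value $u\geq1$ with probability $p_u$.

A point of $X_i$ consists of a vector $\sigma^i\in\F_2^V$ and residues $y_{i,e}\in\mathbb{Z}/q$, one for each $e\ni i$. A point of $X_1$ has one more coordinate $z$, which ranges over a fine equally spaced grid in $[-1,1]$. Put
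\[\sigma=\sum_i\sigma^i,\qquad u_e=\psi\Big(\sum_{i\in e}y_{i,e}\Big).\]
A polynomial of degree at most $d$ in $\sigma$ is a sum of functions of the $x_e$, $e\in E$. So there are $\pm1$-valued functions $g_{e,u}$, on a common probability space, with
\[\frac1L\sum_l\phi_{u,l}(\sigma)=\E_\omega\prod_eg_{e,u}(x_e,\omega).\]
Put $g_{e,0}=1$, and consider the signed average
\[g(x)=\frac z2+\frac12\,\E_\omega\prod_eg_{e,u_e}(x_e,\omega).\]
Suppose that $g$ has an $(\eps,\eta,F)$-partition of size $b$.

The cells cover at least half of $X$, so one of them has measure at least $1/(2b^K)$. On half of that cell, $g$ lies in an interval of length $\eps$. Because of the term $z/2$, the preimage of such an interval has measure at most $2\eps$. Thus $b^K\geq1/(8\eps)$, and $b\geq b_*$ when $\eps$ is small.

Assume, for a contradiction, that $b<\Phi_d^{\circ RL}(b_*)$. Choose $u,l$ with $b_{u,l}\leq b<\Phi_d(b_{u,l})$, and take $n,T,T',a$ from Claim \ref{cl:blocks}. Let
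\[W=\{x:u_e=u\text{ for all }e,\ \sigma_{T'}=a\},\]
and let $\mu_W$ be $\mu$ conditioned on $W$. Since $n\geq\log b_{u,l}\geq2^{u-1}\log b_*$ and $p_u\geq2^{-u-2}$, we have
\[\mu(W)=p_u^K2^{-|T'|}\geq e^{-\gamma n}.\]
Given $x_e$, the variables $\sigma$ and $u_{e'}$, for $e'\neq e$, are independent and have their unconditional distributions. This is because each involves its own uniform summand outside $x_e$. Hence $\mu_W(S_{e,0})\leq\eta/p_u\leq1/(2K)$, and the cells have total $\mu_W$-measure at least $1/2$. The cells with $\mu_W(D)<\mu(D)/8$ contribute at most $1/8$, as do those with $\mu_W(D)<b^{-K}/8$. So some cell $D$ satisfies
\[\mu_W(D)\geq\tfrac18\max\{\mu(D),b^{-K}\}.\]

Let $Z\subseteq D$ be the set where $g$ leaves the interval witnessing the homogeneity of $D$. Fix all coordinates of the $x_i$ other than the $\sigma^i_T$, in such a way that $W$ holds. Then $D$ restricts to a cylinder intersection, and $g$ is a constant minus $|\sigma_T|/(Ln)$. On $D\setminus Z$, therefore, $|\sigma_T|$ lies in an interval of length at most $\eps Ln\leq\kappa n$. Applying Lemma \ref{lem:scale} and averaging over the fixed coordinates, we get
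\[\mu_W(D)\leq e^{-\gamma_0n}+2e^{\gamma n}\mu_W(Z).\]
As $n$ defeats $b$, the first term on the right is at most $\mu_W(D)/2$. It follows that
\[\mu(Z)\geq\mu(W)\mu_W(Z)\geq e^{-2\gamma n}\mu(D)/32\geq F(b)\mu(D),\]
a contradiction. By Claim \ref{cl:growth}, $b\geq\Phi_d^{\circ RL}(b_*)\geq G_d(\lfloor RL/3\rfloor)\geq G_d(c/\eps\eta)$.
\end{proof}

\section{No exceptional parts for slowly decaying errors}\label{sec:noexc}

Taking $\eta=0$ means that all the sets $S_{e,0}$ are empty.

\begin{theorem}\label{thm:noexc}
Let $d\geq2$.
\begin{enumerate}
\item $N(\eps,0,F)$ is finite for every $\eps>0$ if and only if $F$ does not decay polynomially.
\item Let $\eps,\delta\in(0,1/2]$ and $B_0=\exp(C\eps^{-2}\log^4(1/\eps\delta))$. If $|X_i|\geq B_0$ for all $i$, then every average has an $(\eps,0,\delta)$-partition of size at most $B_0$.
\item If $\eps,\eta,\delta\leq c$, there are averages, with all $X_i$ arbitrarily large, that have no $(\eps,\eta,\delta)$-partition of size less than $\exp(c\eps^{-2})$.
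\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be as in \eqref{eq:average}. For a sample $\omega_1,\ldots,\omega_s\in\Omega$, let $\Sigma(x)$ be the number of $t$ with $\omega_t\in\bigcap_eP^e_{x_e}$. By Hoeffding's inequality, for each $s$ there is a sample with
\begin{equation}\label{eq:hoeffding}
\mu\{|f-\Sigma/s|>\eps/3\}\leq2e^{-s\eps^2/5}.
\end{equation}

\medskip
\noindent (1) If $F$ decays polynomially, Theorem \ref{thm:bounds}(2) gives $N(\eps,0,F)\geq G_d(c/\eps\eta)$ for small $\eps$ and all small $\eta>0$. So $N(\eps,0,F)=\infty$.

Suppose that $F$ does not decay polynomially, and let $\eps\leq1/2$. Fix $Q$, and let $s\geq1$ be chosen later. Put $\delta=60e^{-s\eps^2/5}$.

A sample of size $s$ satisfying \eqref{eq:hoeffding} divides $X$ into at most $2^{Ks}$ cylinder intersections, according to which $\omega_t$ lie in which $P^e_{x_e}$. Those of measure less than $2^{-Ks-2}$ cover at most a quarter of $X$. Those on which the set in \eqref{eq:hoeffding} has density greater than $\delta/15$ cover less than half. So some cylinder intersection $D_*$ of measure $\rho\geq2^{-Ks-2}$ is $(\eps,\delta/10)$-homogeneous.

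Choose $\ell=\ell(\eps,k)$ with $e^{\ell\eps^2/5}\geq2^{K+1}e\ell$, and a prime $p\in(\ell,2\ell]$. Take a second sample, of size $s\ell$, as in \eqref{eq:hoeffding}, and split it into $s$ groups of size $\ell$. Let $\chi(x)\in\cR=\F_p^s$ list the counts in the groups. Then $\chi$ determines the total count. It is a sum of $\ell$ products of $K$ functions, each of a single $x_e$, so its cost is at most $C\ell$. The choice of $\ell$ gives
\[2e^{-s\ell\eps^2/5}\leq\delta^2\rho/(100|\cR|).\]
Thus conditions (a)--(c) of Lemma \ref{lem:clean} hold with $Y=X$. We have $B\leq A^s$ for an integer $A=A(\eps,k,Q)\geq2$ that does not depend on $s$.

There is $s$ with $F(A^s)\geq60e^{-s\eps^2/5}$, since otherwise $F$, being monotone, would decay polynomially. For the least such $s$ we have $\delta\leq F(B)$, and $(B/\delta\rho)^6$ is bounded by some $\Xi(Q)>Q$ independent of $f$. Choosing $Q$ by \eqref{eq:gap}, we obtain an $(\eps,0,F)$-partition of size bounded independently of $f$.

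\medskip
\noindent (2) Take a sample of size $s=\lceil C_1\eps^{-2}\log(1/\eps\delta)\rceil$ satisfying \eqref{eq:hoeffding}, and let $s<2^l\leq2s$. Linnik's theorem \cite{Lin44} says that the least prime in a reduced residue class modulo $q$ is at most $q^{O(1)}$. So there is a prime $p\equiv1\pmod{2^l}$ with $p\leq s^{O(1)}$. Let $\cR=\F_p$, let $\xi\in\F_p$ have multiplicative order $2^l$, and put $\chi=\xi^{\Sigma}$. Then $\chi$ determines $\Sigma$. Let $a_*$ be a most frequent value of $\Sigma$, and let $D_*=\{\Sigma=a_*\}$, so that $\rho\geq1/(s+1)$. Conditions (b) and (c) of Lemma \ref{lem:clean} hold if $C_1$ is large.

We check that $\xi^{a\Sigma}$ has cost at most $Cs$ for each integer $a$. Given $i\neq j$, take a diagonal $H\in\SL_3(\F_p)$ with $H\T_{ij}(y)H^{-1}=\T_{ij}(\xi^ay)$ for all $y$. It is a product of boundedly many matrices $\T_{i'j'}(y)$. If $\phi$ is the indicator of a cylinder intersection, then $H^{\phi}$ is the product of the corresponding $\T_{i'j'}(y\phi)$, and each $y\phi$ has cost at most $C$. Since $\Sigma$ is a sum of $s$ such indicators, the identity $\T_{ij}(\xi^{a\Sigma})=H^\Sigma\T_{ij}(1)H^{-\Sigma}$ proves the assertion. Furthermore,
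\[\one_{D_*}=2^{-l}\sum_{0\leq a<2^l}\xi^{a(\Sigma-a_*)}=\prod_{0\leq j<l}\frac{1+\xi^{2^j(\Sigma-a_*)}}{2}.\]
So (a) holds with $L\leq Cs\log^2s$. Apply Lemma \ref{lem:clean} with $Q=1$. Both $B$ and $(B/\delta\rho)^6$ are at most $\exp(Cs\log^3s)\leq B_0$.

\medskip
\noindent (3) We combine a counting argument, similar to that of \cite{BDPW10}, with the gap Hamming problem \cite{IW03}. As in Section \ref{sec:lower}, it suffices to find a signed average. Let $n=\lfloor1/(400\eps^2)\rfloor$. Fix arbitrarily large sets $X_{d+1},\ldots,X_k$ and a map $y:X_{d+1}\to\{\pm1\}^n$ with fibers of equal size. Let $X_1=\dots=X_d=[Q]$, where $Q\to\infty$. For $w:[Q]^d\to\{\pm1\}^n$ put
\[g_w(x)=\langle w(x_{[d]}),y(x_{d+1})\rangle/n.\]

Fix $b$, and suppose that each $g_w$ has an $(\eps,\eta,\delta)$-partition of size at most $b$, where $K\eta+\delta\leq10^{-3}$. Then $g_w$ is within $\eps$ of some function $h$ outside a set of measure $10^{-3}$. Here $h$ takes values in $\eps\mathbb{Z}\cap[-2,2]$ and depends only on the parts containing the $x_e$. For $e\neq[d]$ we have $|X_e|=O(Q^{d-1})$. So there are at most $(b+1)^{(1+o(1))Q^d}$ possibilities for $h$.

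Fix $h$. Say that $v\in\{\pm1\}^n$ \emph{fits} $z\in[Q]^d$ if $\langle v,y\rangle/n$ is within $\eps$ of $h$ on at least $99\%$ of the fiber over $z$. If $h$ approximates $g_w$ as above, then $w(z)$ fits $z$ for at least $90\%$ of all $z$.

If $v$ and $v'$ both fit $z$, then $|\langle v-v',y\rangle|\leq2\eps n$ for at least $98\%$ of all $y\in\{\pm1\}^n$. If they differ in $\Delta\geq n/10$ places, the probability of this inequality is at most $(\eps n+1)/\sqrt\Delta<0.98$. So the vectors that fit $z$ lie in a Hamming ball of radius $n/10$, and there are at most $2^{n/2}$ of them. Consequently $h$ serves at most $2^{(1+0.55n)Q^d}$ of the $2^{nQ^d}$ maps $w$. If $b+1<2^{0.45n-1}$, this is a contradiction for large $Q$.
\end{proof}

\begin{remark}
Lemma \ref{lem:clean} applies to more than averages. Suppose that the members of a family can be approximated in measure, to any accuracy, by functions of bounded rank. Round such an approximation to $O(1/\eps)$ values, encode them in a prime field of size $O(1/\eps)$, and let $D_*$ be a largest level set. The cost is bounded in terms of the rank. By \eqref{eq:gap}, the family has $(\eps,0,\delta)$-partitions of bounded size for all $\eps,\delta>0$, provided that $d\geq2$.

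This includes the finite induced subhypergraphs of the half-simplex $x+y+z\geq1$, as one sees by cutting each side into intervals. These do not satisfy strong $2$-stable regularity \cite[Section 3.2]{CT25}. So for $d\geq2$ the statement with constant $F$ does not detect stability, even without exceptional parts. There is no conflict with the results on zero error in \cite{TW21}, where the decomposition also includes a partition of the vertices over which the parts are quasirandom.
\end{remark}

\section{Perfect regularity is preserved by averaging}\label{sec:perfect}

In this section $X_1,\ldots,X_k$ and $\Omega$ are ultraproducts of finite probability spaces. Their products carry the Loeb measures obtained from the finite product measures, as in \cite[Section 3.1]{CT25}. We use three standard facts: Fubini's theorem holds, every measurable set agrees almost everywhere with an internal set, and the ultraproduct is $\aleph_1$-saturated.

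Following \cite[Definition 3.1]{CT25}, a function $f:X\to[0,1]$ satisfies \emph{perfect $d$-stable regularity} if for each $\eps>0$ there are countable measurable partitions of the $X_e$, $e\in E$, such that on each cell $f$ lies almost everywhere in an interval of length at most $\eps$. A family of functions on finite products satisfies it if all ultraproducts of its members do, for all choices of the measures. The \emph{convex hull} of a family consists of the convex combinations of members with a common domain.

\begin{theorem}\label{thm:perfect}
If a family $\mathcal{F}$ satisfies perfect $d$-stable regularity, then so does its convex hull.
\end{theorem}

We need a representation in which the integration variable is separated from the other variables. It is of Aldous--Hoover type, and the proof follows the method of separable realizations of Elek and Szegedy \cite{ES12}.

\begin{lemma}\label{lem:rep}
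Let $0\leq j<k$. For each $e\subseteq[k]$ with $|e|\leq j$, let $J_e:X_e\times\Omega\to T_e$ be a measurable map to a compact metric space. Then there are a standard probability space $W$, measurable maps $a_e:X_e\to2^\N$ and Borel maps $\Psi_e:2^\N\times W\to T_e$ such that, for almost every $x$, the tuples $(J_e(x_e,\cdot))_e$ and $(\Psi_e(a_e(x_e),\cdot))_e$ have the same joint distribution.
\end{lemma}

\begin{proof}
For $j=0$, take $W=T_\emptyset$ with the distribution of $J_\emptyset$. Let $j\geq1$, and fix countable dense sets $\mathcal{D}_e\subseteq C(T_e)$. For $|e|=j$, let $\mathcal{C}_e$ be the $\sigma$-algebra on $X_e\times\Omega$ generated by the measurable functions of $x_e$ and those of $(x_s,\omega)$ for $s\subsetneq e$.

The conditional expectations $\E[\phi(J_e)\mid\mathcal{C}_e]$, for $\phi\in\mathcal{D}_e$, involve only countably many generators. So there are measurable maps $\alpha_e:X_e\to2^\N$ for $|e|=j$, and $\beta_s:X_s\times\Omega\to2^\N$ for $|s|<j$, such that these conditional expectations are Borel functions of $(\alpha_e,(\beta_s)_{s\subsetneq e})$. Let $\kappa_e$ be a Borel kernel giving the conditional distribution of $J_e$ given this tuple. Then $\E[\phi(J_e)\mid\mathcal{C}_e]=\int\phi\,d\kappa_e$ for $\phi\in\mathcal{D}_e$.

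Consider $\int\prod_{|e|\leq j}\phi_e(J_e)\,d\omega$, where $\phi_e\in\mathcal{D}_e$. Replace the factors with $|e|=j$ by $\int\phi_e\,d\kappa_e$, one at a time. For almost every $x$ this does not change the integral. Indeed, as in the proof of \eqref{eq:counting}, integrate the difference against its sign and fix $x_{[k]\setminus e}$. The sign and all the other factors then become $\mathcal{C}_e$-measurable, so the result is $0$.

These countably many integrals determine the joint distribution. So, for almost every $x$, it can be generated by first sampling $(J_s,\beta_s)_{|s|<j}$, and then sampling the $J_e$ with $|e|=j$ independently from the kernels $\kappa_e$. Apply the inductive hypothesis to the maps $(J_s,\beta_s)$, obtaining a space $W'$ and maps $a_s$. Realize each $\kappa_e$ as a Borel function of its arguments and of a new uniform variable in $[0,1]$. Let $W$ be the product of $W'$ with these copies of $[0,1]$, and let $a_e$ encode $(\alpha_e,(a_s)_{s\subsetneq e})$.
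\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
An ultraproduct of members of the convex hull has the form $f(x)=\int g(x,\omega)\,d\omega$. Here $g$ is the standard part of an internal function $g^*$, and each $g(\cdot,\omega)$ is an ultraproduct of members of $\mathcal{F}$. Fix $\eps>0$. We first choose partitions for the $g(\cdot,\omega)$ measurably in $\omega$.

\begin{claim}\label{cl:uniform}
There are measurable maps $J_e:X_e\times\Omega\to\N$, for $e\in E$, and $h:\Omega\to[0,1]^{\N^E}$ such that, for almost every $(x,\omega)$,
\[\big|g(x,\omega)-h_\omega\big((J_e(x_e,\omega))_e\big)\big|\leq\eps.\]
\end{claim}
\begin{proof}
Say that internal maps $J_e:X_e\to{}^*\N$ and $h:({}^*\N)^E\to{}^*[0,1]$ \emph{fit} $(b_1,\ldots,b_m)\in\N^m$ at $\omega$ if, in the internal measure $\mu^*$,
\begin{gather*}
\mu^*\{J_e>b_i\}\leq2^{-i}\quad\text{for all }e\text{ and all }i\leq m,\\
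\mu^*\{x:|g^*(x,\omega)-h((J_e(x_e))_e)|>\eps\}\leq2^{-m}.
\end{gather*}
The set $A(b_1,\ldots,b_m)$ of those $\omega$ at which such maps exist is internal. Call an infinite sequence $(b_i)$ \emph{good} for $\omega$ if $\omega\in A(b_1,\ldots,b_m)$ for all $m$. Increasing the terms of a good sequence keeps it good.

Every $\omega$ has a good sequence. Take perfect partitions for $g(\cdot,\omega)$ and $\eps$, and choose $b_i$ so that the first $b_i$ parts of each partition have total measure greater than $1-2^{-i}$. For a given $m$, replace sufficiently many initial parts by internal sets, and let $h$ give the midpoints of the intervals.

Let $A'(b_1,\ldots,b_m)\subseteq A(b_1,\ldots,b_m)$ be the set of $\omega$ that have a good sequence beginning with $b_1,\ldots,b_m$. It is the increasing union over $b$ of the sets $A'(b_1,\ldots,b_m,b)$. Outer measure is continuous along increasing unions. So, given $\rho>0$, we can choose $b_1,b_2,\ldots$ successively so that each $A'(b_1,\ldots,b_m)$ has outer measure greater than $1-\rho$. Then each $A(b_1,\ldots,b_m)$ has measure greater than $1-\rho$.

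For each $m$, fitting maps can be chosen internally in $\omega\in A(b_1,\ldots,b_m)$. By saturation, there are an internal set $A$ of measure at least $1-\rho$, and maps $J_e(\cdot,\omega)$, $h_\omega$ depending internally on $\omega$, that fit every $(b_1,\ldots,b_m)$ at every $\omega\in A$. Over $A$ the $J_e$ are finite almost everywhere, and the claim holds for the standard part of $h$. Letting $\rho\to0$, we cover almost all of $\Omega$ by countably many such sets. Make them disjoint and combine the maps.
\end{proof}

Apply Lemma \ref{lem:rep} with $j=d$ to the maps $J_e$ from Claim \ref{cl:uniform}, viewed in $\N\cup\{\infty\}$, together with $J_\emptyset=h$. Take the remaining maps to be constant. After changes on null sets, we get a Borel map $h':W\to[0,1]^{\N^E}$ and maps $J'_e:X_e\times W\to\N$, measurable for the product $\sigma$-algebras, such that $f$ is almost everywhere within $\eps$ of
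\[f'(x)=\int_Wh'_w\big((J'_e(x_e,w))_e\big)\,dw.\]

Since $W$ is standard, the Borel maps $W\to\N$ are separable in the pseudometric given by the probability of disagreement. Let $\theta_1,\theta_2,\ldots$ be dense. Partition $X_e$ according to the least $i$ for which $J'_e(x_e,\cdot)$ and $\theta_i$ disagree with probability less than $\eps/K$. This partition is countable and measurable. On the cell indexed by $(i_e)_e$, the function $f'$ is within $\eps$ of the constant $\int h'_w((\theta_{i_e}(w))_e)\,dw$. So on each cell $f$ lies almost everywhere in an interval of length $4\eps$.
\end{proof}

The following strengthens both Theorem 2.1 and Corollary 2.2 of \cite{CT25} from strong to perfect regularity.

\begin{cor}
Let $h:[0,1]^E\to[0,1]$ be continuous. The family of all functions
\[f(x)=\int_\Omega h\big((f^e_{x_e}(\omega))_{e\in E}\big)\,d\nu(\omega),\]
where the $X_i$ are finite, $(\Omega,\nu)$ is any probability space and the $f^e_{x_e}:\Omega\to[0,1]$ are measurable, satisfies perfect $d$-stable regularity. In particular, so does the family of all averages.
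\end{cor}

\begin{proof}
The functions $x\mapsto h((g_e(x_e))_e)$, with $g_e:X_e\to[0,1]$, satisfy perfect $d$-stable regularity: by uniform continuity, it suffices to partition $X_e$ according to the approximate value of $g_e$. Since $\mathbb{R}^X$ is finite-dimensional, $f$ lies in their convex hull, and Theorem \ref{thm:perfect} applies. For averages, take $h$ to be the product of the coordinates.
\end{proof}

\end{document}
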